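\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{{\operatorname{d}}}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\vp}{\varepsilon}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}[1]{\,\mathbf{I}\{#1\}}
\newcommand{\PP}{\operatorname{\mathsf{P}}}
\newcommand{\E}{\operatorname{\mathsf{E}}}
\renewcommand{\Re}{\operatorname{\mathfrak{Re}}}
\renewcommand{\Im}{\operatorname{\mathfrak{Im}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Positive-part moments via the characteristic function:\\ absolute convergence and the left tail}
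\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinelis asked whether some simple condition is necessary and sufficient for the Fourier representation of $\E X_+^p$, with non-integer $p>0$, to hold in the Lebesgue sense. The answer is shown to be negative for a wide class of conditions, which contains the usual tail, moment, variation and smoothness conditions and their finite logical combinations. Sharp one-sided conditions are found: bounded variation and decay of the Riesz mean of order $r$ of $x^p\PP(X<-x)$ are sufficient if and only if $r<p$, and necessary if and only if $r>p+1$. Pinelis's theorem on the improper integral is also extended.
\end{abstract}

\section{Introduction}\label{intro}
The positive-part moments $\E X_+^p$ of a random variable (r.v.) $X$ enter optimal tail bounds, risk measures and option prices, and they are often best computed from the characteristic function (c.f.) of $X$. Here $x_+:=0\vee x$, $x_-:=(-x)_+$, and $x_\pm^p:=(x_\pm)^p$. For non-integer $p>0$, put $\ell:=\lfloor p\rfloor$ and $e_\ell(z):=e^z-\sum_{j=0}^\ell z^j/j!$. The formula in question is
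\begin{equation}\label{eq:main}
\E X_+^p=\frac{\Ga(p+1)}\pi\int_0^\infty G_X(t)\,\dd t,
\quad\text{where}\quad G_X(t):=\Re\frac{\E e_\ell(itX)}{(it)^{p+1}}.
\end{equation}
Pinelis \cite[Corollary~2]{pin11} proved it, with $G_X$ integrable, when $\E|X|^p<\infty$. Assuming only that $\E X_+^p<\infty$, he showed \cite[Theorem~2]{pin11} that $\E|X|^\ell<\infty$ and \eqref{eq:main} holds with the improper integral $\int_{0+}^\infty$ if and only if
\begin{equation}\label{eq:o}
x^p\PP(X_->x)\to0\quad\text{as }x\to\infty.
\end{equation}
He also showed that \eqref{eq:o} does not make $G_X$ integrable, and he left open whether any ``simple'' condition characterizes the validity of \eqref{eq:main} in the Lebesgue sense. For integer $p$ the question does not arise, since the corresponding formula contains $\E X^p$.

Formulas of this type go back to von Bahr \cite{bahr} and Brown \cite{brown}. They were unified in \cite{pin18}, where the relevant absolute moment is assumed finite; see \cite{lin-hu,mp} for absolute moments. We know of no later progress on the question just mentioned.

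In this paper, Theorem~\ref{th:riesz} weakens the sufficient condition $\E X_-^p<\infty$ and strengthens the necessary condition \eqref{eq:o}, as far as is possible on the scale of Riesz means. Theorem~\ref{th:no} shows that no simple condition can close the remaining gap. The word ``simple'' is not defined in \cite{pin11}; the meaning given to it here is in Definition~\ref{def}. Theorem~\ref{th:improp} extends \cite[Theorem~2]{pin11}.

Theorem~\ref{th:riesz} follows the pattern of Bosanquet's results \cite{bos} on absolute Ces\`aro summability, in which the direct and converse statements also differ by one order. Its proof uses division of transforms, as in Wiener's Tauberian theory \cite{wiener}. The proof of Theorem~\ref{th:no} uses the contrast between linear phases and random signs, familiar from the theory of absolutely convergent Fourier series \cite{kahane}. Its main new ingredient is a finite family of densities that controls all non-oscillating test functions at once.

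\section{Results}\label{results}
Throughout, $p\in(0,\infty)\setminus\N$. The function $G_X$ is defined whenever $\E|X|^\ell<\infty$, and it is then integrable on $[v,\infty)$ for each $v>0$. For a r.v.\ $X$ with $\E X_+^p<\infty$, consider the property
\begin{itemize}
\item[(L)] $\E|X|^\ell<\infty$, $\int_0^\infty|G_X(t)|\,\dd t<\infty$, and \eqref{eq:main} holds.
\end{itemize}
For real $r\ge0$, let $k_r(u):=u^{-p}(1-1/u)^r$ if $u>1$ and $k_r(u):=0$ otherwise. Introduce the Riesz means
\begin{equation*}
T_r(x):=x^p\,\E\Big(1-\frac x{X_-}\Big)^r\ii{X_->x}=\E X_-^p\,k_r(X_-/x),\quad x>0,
\end{equation*}
so that $T_0(x)=x^p\PP(X_->x)$, and the condition
\begin{itemize}
\item[(V$_r$)] $T_r$ has bounded variation on $(0,\infty)$, and $T_r(x)\to0$ as $x\to\infty$.
\end{itemize}
Only large $x$ matter here, because $x^{-p}T_r(x)$ is bounded and monotone.

\begin{theorem}\label{th:riesz}
Take any $r\ge0$. In the class of all r.v.'s $X$ with $\E X_+^p<\infty$,
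\begin{enumerate}
\item[\emph{(i)}] \emph{(V$_r$)} is sufficient for \emph{(L)} if and only if $r<p$;
\item[\emph{(ii)}] \emph{(V$_r$)} is necessary for \emph{(L)} if and only if $r>p+1$.
\end{enumerate}
\end{theorem}

Since $T_0(x)=\E(X_-\wedge x)^p-\E X_-^p\ii{X_-\le x}$, the condition $\E X_-^p<\infty$ implies (V$_0$). Since $T_r(x)\ge2^{-r-p}T_0(2x)$, each (V$_r$) implies \eqref{eq:o}. So Theorem~\ref{th:riesz} contains both conditions known from \cite{pin11}. Each of those two turns out to be the exact one for a natural class of distributions.

\begin{corollary}\label{cor}
Suppose that $\E X_+^p<\infty$.
\begin{enumerate}
\item[\emph{(i)}] If $T_r$ is eventually monotone for some $r\in[0,p)$, then \emph{(L)} is equivalent to \eqref{eq:o}.
\item[\emph{(ii)}] Suppose that, for some $B>b>1$ and all large $x$, the interval $[x,Bx]$ contains an interval $(y,by)$ with $\PP(y<X_-<by)=0$. Then \emph{(L)} is equivalent to $\E X_-^p<\infty$.
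\end{enumerate}
\end{corollary}

We turn to the existence of a criterion valid for all distributions.

\begin{definition}\label{def}
Let $\F_{m,N}$ be the class of functions $f\colon\R\to\R$ with the following property: one can remove at most $N$ points from $\R$ so that, on each remaining interval, $f$ is $C^m$ and $f^{(m)}$ is either nonnegative or nonpositive. A family $(f_\theta)_{\theta\in\Theta}$, with an arbitrary index set $\Theta$, is \emph{non-oscillating} if for each $m\in\N$ it is contained in $\F_{m,N}$ for some $N$. A \emph{simple condition} is one of the form
\begin{equation*}
\E|f_\theta(X)|<\infty\ \text{ for all }\theta\in\Theta,\quad\text{and}\quad\big(\E f_\theta(X)\big)_{\theta\in\Theta}\in\mathcal E,
\end{equation*}
where $(f_\theta)$ is non-oscillating and $\mathcal E\subseteq\R^\Theta$ is any set such that
\begin{equation}\label{eq:between}
u_1,u_2\in\mathcal E\ \text{ and }\ u_1\wedge u_2\le u\le u_1\vee u_2\quad\Longrightarrow\quad u\in\mathcal E.
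\end{equation}
\end{definition}

\begin{remark}
A family is non-oscillating whenever $f_\theta(x)$ is given by one finite formula in $x$ and $\theta\in\R^n$, built from arithmetic operations, real powers, $\exp$, $\ln$, and indicators of inequalities. This follows from the o-minimality of the real exponential field \cite{wilkie} and cell decomposition \cite{dries}; it is not used in the proofs. Thus tails, truncated moments, Riesz means, the Laplace transform, their finite differences of any given order, and spline wavelet coefficients are all covered.

Property \eqref{eq:between} holds if $\mathcal E$ is defined by an $O$- or $o$-relation, by a pointwise inequality that holds eventually, or by the finiteness of a weighted or mixed $L^q$ norm (with upper integrals). Taking pairs of points as indices, one also covers bounded variation, monotonicity, and the existence of a finite limit. In particular, $\E X_-^p<\infty$, \eqref{eq:o}, and each (V$_r$) are simple conditions, as are conditions of the Dini or Besov type.
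\end{remark}

\begin{theorem}\label{th:no}
For any finite list of simple conditions there exist two negative r.v.'s that satisfy \eqref{eq:o}, satisfy exactly the same conditions from the list, and are such that \emph{(L)} holds for one of them and fails for the other.

Hence no simple condition, and no finite combination of simple conditions by means of ``and'', ``or'' and ``not'', is necessary and sufficient for \emph{(L)}.
\end{theorem}

For the improper integral, by contrast, simple conditions decide more than the validity of \eqref{eq:main}.

\begin{theorem}\label{th:improp}
Let $X$ be any r.v.\ with $\E|X|^\ell<\infty$.
\begin{enumerate}
\item[\emph{(i)}] If $x^p\PP(X_->x)\to c\in[0,\infty)$ as $x\to\infty$, then, whether or not $\E X_+^p$ is finite,
\begin{equation}\label{eq:defect}
\frac{\Ga(p+1)}\pi\int_{0+}^\infty G_X(t)\,\dd t=\E X_+^p+\frac{\pi p}{2\sin\pi p}\,c.
\end{equation}
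\item[\emph{(ii)}] If $\E X_+^p<\infty$ and $\int_{0+}^\infty G_X$ exists and is finite, then such a limit $c$ exists.
\item[\emph{(iii)}] If $\ell$ is even and $\E X_+^p=\infty$, then $\int_{0+}^\infty G_X=\infty$.
\end{enumerate}
If $\ell$ is odd, then $G_X$ can be integrable on $(0,\infty)$ while $\E X_+^p=\infty$.
\end{theorem}

Parts (i) and (ii) contain \cite[Theorem~2]{pin11}; see \cite{pitman} for related Abelian and Tauberian theorems on the c.f.\ itself. For even $\ell$ nothing needs to be assumed about $\E X_+^p$: the improper integral converges if and only if $\E X_+^p<\infty$ and $T_0$ has a finite limit at $\infty$. For odd $\ell$ and $\E X_+^p=\infty$ we give only the sufficient condition (i).

\section{Applications}\label{appls}

\begin{ex}\label{ex:regular}
Let $\PP(X_->x)=1/(x^p\ln x)$ for large $x$, and $\E X_+^p<\infty$. For this example \cite{pin11} gives \eqref{eq:main} only in the improper sense. By Corollary~\ref{cor}(i), it holds in the Lebesgue sense. The same is true if $X_-$ has, for large $y$, a density $y^{-p-1}h(y)$ with $h$ decreasing to $0$, because then $T_0(x)=\int_1^\infty u^{-p-1}h(xu)\,\dd u$ for large $x$.
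\end{ex}

\begin{ex}
Let $\PP(X=-d^n)=c/(nd^{np})$ for $n\in\N$. By \cite[Example~1]{pin11}, (L) fails for a suitable $d=d(p)>1$. By Corollary~\ref{cor}(ii), it fails for every $d>1$, and for any other masses at these points such that $\E X_-^p=\infty$.
\end{ex}

\begin{ex}
Let $p<1$, and let $-X$ be positive stable, with $\E e^{zX}=e^{-z^p}$ for $\Re z\ge0$. Then $G_X(t)=O(t^{p-1})$ as $t\downarrow0$, so that $G_X$ is integrable. Here $c=1/\Ga(1-p)$. By \eqref{eq:defect}, the right-hand side of \eqref{eq:main} equals $\Ga(p+1)/2$, although $X_+=0$. So absolute convergence alone does not guarantee the correct value.
\end{ex}

\section{Proofs}\label{proofs}
We write $a\lesssim b$ or $b\gtrsim a$ if $a\le Cb$, where $C>0$ depends only on $p$ and on the parameters fixed in the given argument; $a\asymp b$ means $a\lesssim b\lesssim a$. Put $\la:=p-\ell$.

For functions on $(0,\infty)$, the space $L^1$ and its norm $\|\cdot\|$ refer to the measure $\dd u/u$. We use the notation
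\begin{gather*}
\hat F(s):=\int_0^\infty u^{s-1}F(u)\,\dd u,\qquad (F*H)(u):=\int_0^\infty F(w)H(u/w)\,\frac{\dd w}w,\\
DF(u):=uF'(u),\qquad \M F(v):=\E X_-^pF(vX_-)\ii{X_->0}.
\end{gather*}
In particular, $\M k_r(v)=T_r(1/v)$. Let
\begin{equation*}
K_\pm(u):=u^{-p}\,\Re\frac{e_\ell(\pm iu)}{i^{p+1}},\qquad I_\pm(v):=\int_v^\infty K_\pm(u)\,\frac{\dd u}u.
\end{equation*}
Then $|K_\pm(u)|\lesssim u^{1-\la}\wedge u^{-\la}$, so that $I_\pm$ are bounded and continuous. Formula \eqref{eq:main} with $X=\pm1$ gives $I_+(0)=\pi/\Ga(p+1)$ and $I_-(0)=0$. If $\E|X|^\ell<\infty$, then by Fubini's theorem
\begin{equation}\label{eq:split}
\int_v^\infty G_X(t)\,\dd t=\E X_+^pI_+(vX_+)+\M I_-(v),\quad v>0.
\end{equation}
We shall use the following estimate, which is Step~4 of the proof of \cite[Theorem~2]{pin11}:
\begin{equation}\label{eq:pin}
(-1)^\ell I_-(v)\asymp v^{1-\la}\wedge v^{-\la},\quad v>0.
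\end{equation}

Call a bounded Borel function $F$ \emph{admissible} (for $X$) if $\M|F|$ is finite, $\M F$ has bounded variation on $(0,\infty)$, and $\M F(0+)=0$. Then (V$_r$) says that $k_r$ is admissible. If $\E X_+^p<\infty$, then (L) holds for $X_+$; so, by \eqref{eq:split} and \eqref{eq:pin}, (L) for $X$ says that $I_-$ is admissible.

Next, we compute the transforms. For $n=0,1,\dots$ one has the Cauchy--Saalsch\"utz formula
\begin{equation}\label{eq:CS}
\int_0^\infty u^{z-1}e_n(-\zeta u)\,\dd u=\Ga(z)\zeta^{-z}\qquad(-n-1<\Re z<-n,\ \Re\zeta\ge0,\ \zeta\ne0).
\end{equation}
For $\zeta>0$ it follows by integration by parts, and for the other $\zeta$ by analytic continuation and continuity. Hence, for $\la-1<\Re s<\la$,
\begin{equation}\label{eq:mellin}
\hat I_-(s)=\frac{\hat K_-(s)}s=-\Ga(s-p)\frac{\sin(\pi s/2)}s,\qquad
\hat k_r(s)=\frac{\Ga(r+1)\Ga(p-s)}{\Ga(p+r+1-s)}.
\end{equation}
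Take any $s_0\in\big(0,\la\wedge(1-\la)\big)$ and let $\Sigma:=\{s\colon|\Re s|\le s_0\}$. The functions in \eqref{eq:mellin} are holomorphic and zero-free near $\Sigma$, and real on the real axis. By Stirling's formula, their reciprocals grow at most polynomially in $\Sigma$, and the ratio $R_r:=\hat I_-/\hat k_r$ satisfies
\begin{equation}\label{eq:R}
R_r(s)=c_r\,s^{r-p}\,\Ga(s)e^{-i\pi s/2}\big(1+O(1/|s|)\big),\qquad
|\Ga(s)e^{-i\pi s/2}|\asymp|s|^{\Re s-1/2},
\end{equation}
as $\Im s\to+\infty$ in $\Sigma$, with a constant $c_r\ne0$. The behavior as $\Im s\to-\infty$ follows by conjugation.

\begin{lemma}\label{lem:transfer}
\emph{(a)} Let $R$ be holomorphic near $\Sigma$, real on the real axis, and $O(|s|^{-q})$ at infinity in $\Sigma$, for some $q>\frac12$. Then $R=\hat\ka$ inside $\Sigma$, where $\ka$ is real and $u^a\ka(u)\in L^1$ for $|a|<s_0$.

\emph{(b)} If $\Phi$ is admissible and of constant sign, and $\ka\in L^1$, then $\ka*\Phi$ is admissible.
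\end{lemma}

\begin{proof}
(a) Invert $R$, in the Plancherel sense, along the line $\Re s=a$, where $|a|\le s_0$. By Cauchy's theorem the result $\ka$ does not depend on $a$. So $u^{\pm s_0}\ka(u)\in L^2(\dd u/u)$, and it remains to use the Cauchy--Schwarz inequality.

(b) The function $\M|\Phi|=|\M\Phi|$ is bounded, so Fubini's theorem gives $\M(\ka*\Phi)=\ka*\M\Phi$. The variation of the latter function is at most $\|\ka\|$ times that of $\M\Phi$. Its limit at $0$ is $0$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:riesz}]
\emph{Step 1.}\quad Let $r<p$, and take $s_0<p-r$. By \eqref{eq:R} and Lemma~\ref{lem:transfer}(a), $R_r=\hat\ka$ with $\ka\in L^1$. So $I_-=\ka*k_r$ everywhere, both sides being continuous. By Lemma~\ref{lem:transfer}(b), (V$_r$) implies (L). If $r>p+1$, take $s_0<r-p-1$ and argue in the same way with $1/R_r$. Since $I_-$ has constant sign, (L) implies (V$_r$).

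If $r'>r$, then $k_{r'}$ is a constant times the convolution of $k_r$ with the $L^1$ function $u^{-p-r-1}(1-1/u)^{r'-r-1}\ii{u>1}$, by \eqref{eq:mellin}. So (V$_r$) implies (V$_{r'}$). It therefore remains to find, for each of the pairs
\begin{equation*}
(\Phi_1,\Phi_2)=(k_p,I_-)\quad\text{and}\quad(\Phi_1,\Phi_2)=(I_-,k_{p+1}),
\end{equation*}
a negative r.v.\ for which $\Phi_1$ is admissible and $\Phi_2$ is not. Each of these functions $\Phi$ is absolutely continuous, with $\Phi,D\Phi\in L^1$ and $\widehat{D\Phi}(s)=-s\hat\Phi(s)$.

\emph{Step 2.}\quad Let $R(s):=R_p(s)$ for the first pair and $R(s):=1/R_{p+1}(-s)$ for the second. By \eqref{eq:R} and the identity $\Ga(s)\Ga(1-s)=\pi/\sin\pi s$, in both cases
\begin{equation*}
R(s)=c\,\Ga(s)e^{-i\pi s/2}\big(1+O(1/|s|)\big)\quad\text{as }\Im s\to+\infty,
\end{equation*}
for some $c\ne0$. Put $\ka_1(u):=2\Re\big(c(e^{-iu}-e^{-u})\big)$. By \eqref{eq:CS},
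\begin{equation*}
\hat\ka_1(s)=\Ga(s)\big(c(e^{-i\pi s/2}-1)+\bar c(e^{i\pi s/2}-1)\big)\quad\text{for }-1<\Re s<0.
\end{equation*}
The right-hand side is holomorphic near $\Sigma$ and differs from $R(s)$ by $O(|s|^{s_0-3/2})$. By Lemma~\ref{lem:transfer}(a), on the line $\Re s=-s_0/2$ the function $R$ is the transform of $\ka_1+\ka_0$, for some $\ka_0\in L^1$.

Let $\ka(u):=(\ka_1+\ka_0)(u^{\pm1})$, with the upper sign for the first pair and the lower sign for the second. Then $\hat\Phi_2=\hat\ka\,\hat\Phi_1$ on the line $\Re s=\mp s_0/2$, all three transforms converging absolutely. As $u\to\infty$, the difference $\ka_1(u)-\ka_1(2u)$ is a nonzero periodic function plus an exponentially small term. Hence $\|\ka-\ka(2\,\cdot)\|=\infty$.

\emph{Step 3.}\quad For $\vp>0$, let $\varphi_\vp(u):=(4\pi\vp)^{-1/2}\exp\big(-(\ln u)^2/(4\vp)\big)$, so that $\hat\varphi_\vp(s)=e^{\vp s^2}$. By Lemma~\ref{lem:transfer}(a), there is a real $\tau_\vp\in L^1$ with
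\begin{equation*}
\hat\tau_\vp(s)=\frac{(1-2^{-s})\,e^{\vp s^2}}{-s\hat\Phi_1(s)}.
\end{equation*}
Comparing transforms on the line of Step~2, we get
\begin{equation*}
D\Phi_1*\tau_\vp=\varphi_\vp-\varphi_\vp(2\,\cdot),\qquad
D\Phi_2*\tau_\vp=\big(\ka-\ka(2\,\cdot)\big)*\varphi_\vp.
\end{equation*}
The first function has norm at most $2$. The second converges to $\ka-\ka(2\,\cdot)$ locally in $L^1$ as $\vp\downarrow0$, so its norm tends to $\infty$. By approximation in $L^1$, for each $n\in\N$ there is thus a real continuous $\tau^{(n)}$ with compact support in $(0,\infty)$ such that $\|D\Phi_1*\tau^{(n)}\|\le2^{-n}$ and $\|D\Phi_2*\tau^{(n)}\|=1$.

\emph{Step 4.}\quad We finish by a gliding hump argument. Take natural numbers $q_n\ge n\sup|\tau^{(n)}|$, and form a sequence $(\si_j)$ by listing each $\tau^{(n)}/q_n$ exactly $q_n$ times. Then
\begin{equation*}
\sup|\si_j|\to0,\qquad\sum_j\|D\Phi_1*\si_j\|<\infty,\qquad\sum_j\|D\Phi_2*\si_j\|=\infty.
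\end{equation*}
These relations are unaffected by dilations of the $\si_j$. Dilating them one by one, we may assume that their supports are disjoint, lie in $(0,1)$, and tend to $0$. We may also assume that there are disjoint compact intervals $W_j$ such that the part of $D\Phi_2*\si_j$ outside $W_j$ has norm at most $2^{-j}$.

The sum $\si:=\sum_j\si_j$ is bounded, $\si(0+)=0$, and its convolutions with $L^1$ functions can be taken termwise. So $\|D\Phi_1*\si\|<\infty$, whereas integration over $\bigcup_jW_j$ gives
\begin{equation*}
\|D\Phi_2*\si\|\ge\sum_j\|D\Phi_2*\si_j\|-2=\infty.
\end{equation*}
Let $\omega_0(u):=\sup_{w\le u}|\si(w)|\ii{u\le1}$ and $\omega:=\omega_0+\si\ge0$. Since $\omega_0$ has bounded variation, so do $\Phi_1*\omega_0$ and $\Phi_2*\omega_0$. Let $-X$ have the density $Cy^{-p-1}\omega(1/y)$, $y\ge1$. For $\nu=1,2$ we have $\M\Phi_\nu=C\,\Phi_\nu*\omega$, which tends to $0$ at $0$. Its variation is finite for $\nu=1$ and infinite for $\nu=2$.
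\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (i) follows from Theorem~\ref{th:riesz}, since $2^{-r-p}T_0(2x)\le T_r(x)\le T_0(x)$.

For (ii), note that the transform of a real $\varphi\in C_c^\infty(0,\infty)$ decays in $\Sigma$ faster than any power. So Lemma~\ref{lem:transfer}(a) yields
\begin{equation}\label{eq:divide}
\varphi=\ka*I_-\quad\text{for some }\ka\in L^1.
\end{equation}
Assume (L), and take a nonzero $\varphi\ge0$ supported in $(1,b)$. By Lemma~\ref{lem:transfer}(b), the function $F(x):=\E X_-^p\varphi(X_-/x)$ has bounded variation. For large $n$ it vanishes somewhere in $[B^n,B^{n+1}]$, so its supremum on that interval is at most its variation there. Therefore
\begin{equation*}
\hat\varphi(0)\,\E X_-^p\ii{X_->b}\le\int_1^\infty F(x)\,\frac{\dd x}x<\infty.
\end{equation*}
The converse holds because $\E X_-^p<\infty$ implies (V$_0$).
\end{proof}

The proof of Theorem~\ref{th:no} needs two more lemmas.

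\begin{lemma}\label{lem:psi}
Let $1/\de\ge5$ be an integer and $A:=\{-\de\}\cup\{\de,2\de,\dots,1\}$. For any real $v\ge u\ge1$ there is a set $A'\subseteq A$ such that the function
\begin{equation*}
\Psi_{u,v}(x):=\sum_{a\in A'}\sin(x^a-u^a)\sin(x^a-v^a)
\end{equation*}
satisfies
\begin{equation}\label{eq:psi}
\Psi_{u,v}(x)\operatorname{sign}\big((x-u)(x-v)\big)\gtrsim x^{-10\de}\,\frac{d_1\wedge x}{d_2\wedge x}
\end{equation}
whenever $x\ge1$ and $d_1\ge\frac12$. Here $d_1\le d_2$ are the distances from $x$ to the points $u$ and $v$, and the constant depends only on $\de$.
\end{lemma}

\begin{proof}
By the mean value theorem, for $x,y\ge1$,
\begin{equation}\label{eq:mvt}
1>|x^{-\de}-y^{-\de}|\gtrsim x^{-\de-1}\big(|x-y|\wedge x\big).
\end{equation}
Let $u_0=u_0(\de)$ be large. Suppose first that $u\le u_0$ or $v-u>u^{1-4\de}$. Then $d_2\gtrsim x^{1-4\de}$: use $d_2\ge x/2$ if $x>2u$, and $2d_2\ge1\vee(v-u)$ otherwise. Take $A':=\{-\de\}$. By \eqref{eq:mvt}, the left-hand side of \eqref{eq:psi} is $\gtrsim x^{-2\de-2}(d_1\wedge x)(d_2\wedge x)$, which suffices.

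Suppose now that $u>u_0$ and $v-u\le u^{1-4\de}$. Let $b$ be the largest element of $\{\de,\dots,1\}$ with $v-u\le u^{1-b-3\de}$, and let $A':=\{a\in A\colon a\le b\}$. Then $2d_2\ge u^{1-b-4\de}$; this follows from the maximality of $b$ if $b<1$, and from $d_2\ge\frac12$ if $b=1$. Also,
\begin{equation}\label{eq:close}
|v^a-u^a|\le u^{-3\de}\quad\text{for }a\in A'.
\end{equation}
Since $\sin\alpha\sin\beta\ge-\sin^2\frac{\alpha-\beta}2$, each term of $\Psi_{u,v}$ is at least $-u^{-6\de}$. There are three cases.

If $|x-u|\le u^{1-b}$, then $x/u$ is close to $1$, $d_2\le x$, and all the arguments of the sines lie in $[-\frac32,\frac32]$. So every term has the sign of $(x-u)(x-v)$. The term with $a=b$ has absolute value $\gtrsim u^{2b-2}d_1d_2\gtrsim u^{-8\de}d_1/d_2$, and \eqref{eq:psi} follows.

If $u^{1-b}<|x-u|\le u^{1-\de}$, then $x/u$ is again close to $1$. Choose a positive $a\in A'$ with $u^{1-a-\de}<|x-u|\le u^{1-a}$. Then $u^{-\de}\lesssim|x^a-u^a|\le\frac32$, and by \eqref{eq:close} the corresponding term is $\gtrsim u^{-2\de}$.

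If $|x-u|>u^{1-\de}$, then \eqref{eq:mvt}, applied at the point $x\wedge u$, gives $|x^{-\de}-u^{-\de}|\gtrsim(x\wedge u)^{-2\de}$. By \eqref{eq:close}, the term with $a=-\de$ is $\gtrsim(x\wedge u)^{-4\de}$.

In the last two cases $x\notin[u,v]$. For large $u_0$ the selected term outweighs the negative ones, so that $\Psi_{u,v}(x)\gtrsim x^{-4\de}$.
\end{proof}

In the next lemma it is essential that the exponent $4$ does not depend on $N$.

\begin{lemma}\label{lem:disc}
Let $N\in\N$ and $\eta\in(0,1]$. There exist functions $g_1,\dots,g_M$ on $[1,\infty)$, each of the form $\cos\phi$ or $\sin\phi$ with $\phi$ real and $|\phi''(x)|\lesssim1/x$, such that the following holds. Let $a=(a_j)_{j\ge2}$ be real and absolutely summable, and put $[a]:=\max_\nu|\sum_jg_\nu(j)a_j|$.

\emph{(a)} If $\{2,3,\dots\}$ splits into at most $2N+1$ intervals, on each of which $a$ is nonnegative or nonpositive, then $\sum_jj^{-4}|a_j|\lesssim[a]$.

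\emph{(b)} For any set $S$ of at most $N$ indices, $\sum_jj^{-\eta}|a_j|\lesssim[a]+\sum_{j\notin S}|a_j|$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:psi} with $20N\de\le\eta$. Let the $g_\nu$ be the cosines and sines of all the functions $\phi(x)=2\sum_{b\in A}q_bx^b$ with integers $|q_b|\le2N$. Any product $w$ of at most $2N$ functions $\Psi_{u,v}$ is a linear combination of the $g_\nu$ with uniformly bounded coefficients. Hence
\begin{equation}\label{eq:w}
|w|\lesssim1\quad\text{and}\quad\Big|\sum_jw(j)a_j\Big|\lesssim[a].
\end{equation}

(a) We may assume that $a\ge0$ on the unbounded interval. Then there are at most $2N$ disjoint bounded intervals $(u,v)$, with endpoints in $\N+\frac12$, such that $a\le0$ on their union and $a\ge0$ off it. Let $w$ be the product of the corresponding $\Psi_{u,v}$, and fix $x=j$. For the intervals to the right of $j$, the distance $d_1$ of each is no less than the distance $d_2$ of the preceding one. So, by telescoping, the product of their fractions in \eqref{eq:psi} is at least $1/(2j)$. The same bound holds for the intervals to the left of $j$, and for the interval containing $j$, if there is one. Thus $w(j)a_j\gtrsim j^{-3-20N\de}|a_j|\ge j^{-4}|a_j|$, and \eqref{eq:w} applies.

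(b) For $j\in S$, let $w:=\prod_{u\in S\setminus\{j\}}\Psi_{u,u}$. Then $w=0$ on $S\setminus\{j\}$, and $w(j)\gtrsim j^{-\eta}$. By \eqref{eq:w}, $j^{-\eta}|a_j|\lesssim[a]+\sum_{j'\notin S}|a_{j'}|$. Sum over $j\in S$ and add the terms with $j\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:no}]
\emph{Step 1.}\quad We first construct the densities. Put
\begin{equation*}
\gamma:=\frac1{2p+7/4},\qquad\eta:=\frac\gamma{16},\qquad m:=\lceil10/\gamma\rceil,
\end{equation*}
so that $\gamma<1$, $\gamma(2p+2)=1+\gamma/4$, and $m>p+1$. Choose $N$ such that all the functions $f_\theta$ in the given list belong to $\F_{m,N}$. Take $g_1,\dots,g_M$ from Lemma~\ref{lem:disc}.

For $n\ge2$, let $Q_n:=\lceil n^\gamma\rceil$, and divide $(2^n,2^{n+1})$ into $Q_n$ open cells of length $h_n:=2^n/Q_n$. Number all the cells from left to right by $j=2,3,\dots$. Let $y_j$ be the left endpoint of cell $j$, and let $J_n$ be the set of indices of the cells in $(2^n,2^{n+1})$. For $j\in J_n$ one has $j\asymp n^{1+\gamma}$, and $y_j/h_n$ runs through $Q_n,\dots,2Q_n-1$.

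Fix a nonzero $\psi\ge0$ in $C_c^\infty(0,1)$, and let $\chi_n(z):=\psi(z)\cos Q_nz$. For $j\in J_n$, put
\begin{equation*}
\alpha_j(y):=\frac{\chi_n^{(m)}\big((y-y_j)/h_n\big)}{2^{n(p+1)}Q_n^m},\qquad
\beta_j(y):=\frac{\psi^{(m)}\big((y-y_j)/h_n\big)}{2^{n(p+1)}Q_n^m}.
\end{equation*}
These functions are supported in cell $j$ and have zero integrals, and
\begin{equation}\label{eq:size}
|\alpha_j(y)|\lesssim y^{-p-1},\qquad j^4|\beta_j(y)|\lesssim n^{8-m\gamma}y^{-p-1}\le n^{-2}y^{-p-1}.
\end{equation}
With signs $\vp_j=\pm1$ to be chosen later, and for $\nu=1,\dots,M$, define
\begin{equation*}
\si_0:=\sum_j\vp_jj^{-2\eta}\alpha_j,\qquad
\si_\nu:=\sum_jg_\nu(j)j^{-\eta}\alpha_j,\qquad
\si_{M+\nu}:=\sum_jg_\nu(j)j^4\beta_j.
\end{equation*}
Let $\rho$ be the probability density on $(4,\infty)$ proportional to $y^{-p-1}/\ln\ln y$. By \eqref{eq:size},
\begin{equation}\label{eq:rho}
\sum_j\big(j^{-\eta}|\alpha_j|+j^4|\beta_j|\big)\lesssim\rho.
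\end{equation}
For $|\si|\lesssim\rho$, write
\begin{equation*}
G[\si](t):=\int_0^\infty\Re\frac{e_\ell(-ity)}{(it)^{p+1}}\,\si(y)\,\dd y.
\end{equation*}
Since $\int y^\ell\rho(y)\,\dd y<\infty$, this operation can be applied termwise to the above series.

\emph{Step 2.}\quad We claim that, for all $f\in\F_{m,N}$ with $\int|f|\rho<\infty$,
\begin{equation}\label{eq:dom}
\Big|\int f\si_0\Big|\lesssim\max_{1\le\nu\le2M}\Big|\int f\si_\nu\Big|.
\end{equation}
Let $a_j:=j^{-\eta}\int f\alpha_j$ and $b_j:=j^4\int f\beta_j$. Both sequences are absolutely summable, by \eqref{eq:rho}. Let $S$ be the set of indices of the at most $N$ cells that contain a removed point of $f$. For $j\notin S$, integrate by parts $m$ times. Since $|\chi_n|\le\psi$ and $f^{(m)}$ keeps its sign on the cell, $|a_j|\le j^{-4}|b_j|$, and $b_j$ has the sign of $(-1)^mf^{(m)}$. So the sequence $b$ satisfies the hypothesis of Lemma~\ref{lem:disc}(a), each element of $S$ being counted as a separate interval. Hence
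\begin{equation*}
\Big|\int f\si_0\Big|\le\sum_jj^{-\eta}|a_j|\lesssim[a]+\sum_{j\notin S}j^{-4}|b_j|\lesssim[a]+[b],
\end{equation*}
which is \eqref{eq:dom}.

\emph{Step 3.}\quad Here we show that $\int_0^\infty|G[\si_\nu](t)|\,\dd t<\infty$ for $\nu=1,\dots,2M$. For $\nu>M$ this holds because $K_-\in L^1$ and, by \eqref{eq:size}, $\int y^p|\si_\nu(y)|\,\dd y<\infty$.

Let $\tilde\psi(\tau):=\int e^{-i\tau z}\psi(z)\,\dd z$. For $j\in J_n$ and $\tau=h_nt$, integration by parts gives
\begin{equation}\label{eq:atom}
G[\alpha_j](t)=h_nQ_n^{-2p-2}\,\Re\big(B_n(\tau)e^{-i\tau y_j/h_n}\big),
\end{equation}
where
\begin{equation*}
B_n(\tau):=\tfrac12(i\tau/Q_n)^{m-p-1}\big(\tilde\psi(\tau-Q_n)+\tilde\psi(\tau+Q_n)\big).
\end{equation*}
Since $\tilde\psi$ decays rapidly, $|B_n(\tau)|\lesssim(1+|\tau-Q_n|)^{-2}$ for $\tau>0$. So, for any real $c_j$,
\begin{equation}\label{eq:upper}
\int_0^\infty\Big|\sum_{j\in J_n}c_jG[\alpha_j](t)\Big|\,\dd t\lesssim Q_n^{-2p-2}\int_0^{2\pi}\Big|\sum_{j\in J_n}c_je^{-ij\tau}\Big|\,\dd\tau.
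\end{equation}
Take $c_j=g_\nu(j)j^{-\eta}$. This is a linear combination of the two sequences $j^{-\eta}e^{\pm i\phi(j)}$. Write them as $w_je^{\pm i\omega j}$, where $\omega:=\phi'(\min J_n)$. Then $|w_j|\le1$. By the bound on $\phi''$, the variation of $(w_j)$ over $J_n$ is $\lesssim1+Q_n^2/n^{1+\gamma}\lesssim1$. Summation by parts and the $L^1$ bound for the Dirichlet kernel show that the last integral in \eqref{eq:upper} is $\lesssim\ln n$. Finally,
\begin{equation*}
\sum_nQ_n^{-2p-2}\ln n\le\sum_nn^{-1-\gamma/4}\ln n<\infty.
\end{equation*}

\emph{Step 4.}\quad Next we choose the signs so that $\int_0^\infty|G[\si_0](t)|\,\dd t=\infty$. The intervals $W_n:=\{t\colon|h_nt-Q_n|\le1\}$ are pairwise disjoint for $n\ge n_0$, if $n_0$ is large. After increasing $n_0$, we also have
\begin{equation}\label{eq:lower}
\int_{W_n}|G[\alpha_j](t)|\,\dd t\gtrsim Q_n^{-2p-2}\qquad(j\in J_n,\ n\ge n_0).
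\end{equation}
Indeed, $B_n(Q_n+z)\to\frac12i^{m-p-1}\tilde\psi(z)$ uniformly in $|z|\le1$, and $\tilde\psi(0)>0$. Apply the identity $2(\Re w)^2=|w|^2+\Re(w^2)$ to the bounded function $w(\tau)=B_n(\tau)e^{-i\tau y_j/h_n}$. Since $y_j/h_n\ge Q_n\to\infty$, the integral of $w^2$ over $|\tau-Q_n|\le1$ tends to $0$ uniformly in $j\in J_n$, by the Riemann--Lebesgue lemma. As $|\Re w|\gtrsim(\Re w)^2$, \eqref{eq:lower} follows from \eqref{eq:atom}.

Let $F_n:=\sum_{j\in J_n}\vp_jj^{-2\eta}G[\alpha_j]$ and $z_n:=\int_{W_n}|F_n|$. By the Khintchine and Cauchy--Schwarz inequalities, for $n\ge n_0$ the average of $z_n$ over all choices of signs is
\begin{equation*}
\gtrsim Q_n^{-1/2}\sum_{j\in J_n}j^{-2\eta}\int_{W_n}|G[\alpha_j]|\gtrsim n^{-4\eta}Q_n^{1/2-2p-2}\asymp\frac1n.
\end{equation*}
Fix signs for which $z_n\gtrsim1/n$ for all $n\ge n_0$.

To deal with cancellation between different $n$, take independent symmetric random signs $\vp'_n$, and let $Z_n:=\int_{W_n}|\sum_q\vp'_qF_q|$. Conditioning on all the signs except $\vp'_n$ and using the triangle inequality, we get $\PP(Z_n\ge z_n)\ge\frac12$. So the ratios
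\begin{equation*}
\sum_{n=n_0}^q(Z_n\wedge z_n)\Big/\sum_{n=n_0}^qz_n
\end{equation*}
lie in $[0,1]$ and have means at least $\frac12$. By Fatou's lemma, their upper limit as $q\to\infty$ is positive for some realization of $(\vp'_n)$. For that realization, $\sum_{n\ge n_0}Z_n=\infty$. It remains to replace $\vp_j$ by $\vp'_n\vp_j$ for $j\in J_n$.

\emph{Step 5.}\quad Multiply $\si_0$ by a positive constant so that \eqref{eq:dom} holds with constant $1$. Give $\R^{2M+1}$ the $\ell^1$ norm and the standard basis $\mathbf e_0,\dots,\mathbf e_{2M}$. By \eqref{eq:rho}, for $\xi$ in a small open ball $U$ about $0$, the function $\rho+\sum_{\nu=0}^{2M}\xi_\nu\si_\nu$ is a probability density lying between $\rho/2$ and $2\rho$. Let $-X_\xi$ have this density. Every $X_\xi$ satisfies \eqref{eq:o}, and $G[\rho]$ is integrable by Example~\ref{ex:regular}. So, by Steps 3 and 4 and \cite[Theorem~2]{pin11},
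\begin{equation*}
X_\xi\text{ satisfies (L)}\iff\xi\in U_0:=\{\xi\in U\colon\xi_0=0\}.
\end{equation*}

For each condition in the list, let $C$ be the set of those $\xi\in U$ for which $X_\xi$ satisfies it. The set $\overline C\cap U_0$ is closed in $U_0$, so its boundary in $U_0$ is nowhere dense in $U_0$. Choose $\zeta\in U_0$ outside these finitely many boundaries. We claim that each $C$ either contains a neighborhood of $\zeta$ in $U$ or is disjoint from one.

This is clear if $\zeta\notin\overline C$. Otherwise $C\ne\emptyset$, so the functions $y\mapsto f_\theta(-y)$, which belong to $\F_{m,N}$, are integrable against $\rho$. Moreover, $\zeta$ is interior to $\overline C\cap U_0$ in $U_0$. So, for some $\vp>0$ and all $\nu=1,\dots,2M$, there are points $\xi^{\nu,\pm}\in C$ within distance $\vp$ of $\zeta\pm2\vp\mathbf e_\nu$.

Take any $\xi\in U$ within distance $\vp$ of $\zeta$, and any $\theta$. Put $\mu_\nu:=\int f_\theta(-y)\si_\nu(y)\,\dd y$. By \eqref{eq:dom}, the maximum of $|\mu_0|,\dots,|\mu_{2M}|$ is attained at some $\nu\ge1$. For this $\nu$,
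\begin{equation*}
\big|\E f_\theta(X_{\xi^{\nu,\pm}})-\E f_\theta(X_\xi)\mp2\vp\mu_\nu\big|\le2\vp|\mu_\nu|.
\end{equation*}
Hence, for every $\theta$, the value $\E f_\theta(X_\xi)$ lies between the least and the greatest of the $4M$ values $\E f_\theta(X_{\xi^{\nu,\pm}})$. By \eqref{eq:between}, the set $\mathcal E$ is closed under finite minima and maxima and contains everything between them. So $\xi\in C$, and the claim is proved.

Thus $X_\zeta$ and $X_{\zeta+\vp\mathbf e_0}$ are the required r.v.'s, for small enough $\vp>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:improp}]
\emph{Step 1.}\quad We show that $I_+\ge0$. If $p<1$, then
\begin{equation*}
I_+(v)=\int_v^\infty\frac{\sin\frac{\pi p}2+\sin(u-\frac{\pi p}2)}{u^{p+1}}\,\dd u.
\end{equation*}
Since $\sin\frac{\pi p}2\ge p$, the second mean value theorem gives $I_+(v)\ge v^{-p}-2v^{-p-1}\ge0$ for $v\ge2$. The integrand is positive for $0<u<2$, which settles the case $v<2$. For $p>1$ we use the induction of \cite{pin11}: the function $J_p(x):=x^pI_+(vx)=\int_v^\infty\Re\frac{e_\ell(itx)}{(it)^{p+1}}\,\dd t$ satisfies $J_p(x)=\int_0^xJ_{p-1}(y)\,\dd y$.

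Therefore, as $v\downarrow0$,
\begin{equation*}
\E X_+^pI_+(vX_+)\to\frac\pi{\Ga(p+1)}\,\E X_+^p,
\end{equation*}
by dominated convergence if $\E X_+^p<\infty$ and by Fatou's lemma otherwise. Together with \eqref{eq:split} and \eqref{eq:pin}, this proves (iii).

\emph{Step 2.}\quad The derivative of $u^pI_-(u)$ is $u^{p-1}\big(pI_-(u)-K_-(u)\big)$. Under the hypothesis of (i), $T_0$ is bounded. So Fubini's theorem and dominated convergence give
\begin{equation*}
\M I_-(v)=\int_0^\infty\big(pI_-(u)-K_-(u)\big)\,T_0(u/v)\,\frac{\dd u}u
\ \underset{v\downarrow0}\longrightarrow\ cp\,\hat I_-(0)=-\frac{\pi cp}2\,\Ga(-p).
\end{equation*}
Since $\Ga(-p)\Ga(p+1)=-\pi/\sin\pi p$, we obtain \eqref{eq:defect}.

\emph{Step 3.}\quad Under the hypotheses of (ii), the continuous function $\M I_-$ has finite limits at $0$ and $\infty$, and so it is bounded. By \eqref{eq:pin}, $k_0\lesssim(-1)^\ell I_-$, so that $T_0$ is bounded too. By \eqref{eq:divide} and dominated convergence, $\M\varphi(0+)=c'\hat\varphi(0)$ for all real $\varphi\in C_c^\infty(0,\infty)$, where $c':=\M I_-(0+)/\hat I_-(0)$. Squeezing $u^{-p}\ii{1<u\le B}$ between such functions, we get
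\begin{equation*}
x^p\PP(x<X_-\le Bx)\ \underset{x\to\infty}\longrightarrow\ c'(1-B^{-p})/p\quad\text{for each }B>1.
\end{equation*}
Since $x^p\PP(X_->Bx)\le B^{-p}\sup T_0$, it follows that $T_0(x)\to c'/p$.

\emph{Step 4.}\quad Let $\ell$ be odd. Then $b:=-I_+(0)/\hat I_-(0)>0$, by \eqref{eq:pin}. Let $X$ have the density $C|x|^{-p-1}\big(\ii{x>1}+b\ln|x|\ii{x<-1}\big)$. Then $\E|X|^\ell<\infty$ and $\E X_+^p=\infty$. Since $\hat K_-(0)=0$ and $\hat K_-'(0)=\hat I_-(0)$, as $t\downarrow0$ one has
\begin{align*}
tG_X(t)/C&=\int_1^\infty\big(K_+(ty)+bK_-(ty)\ln y\big)\,\frac{\dd y}y\\
&=I_+(0)+b\hat I_-(0)+O(t^{1-\la})=O(t^{1-\la}).
\end{align*}
So $G_X$ is integrable on $(0,\infty)$.
\end{proof}

\end{document}
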